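\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized scales and commuting layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stammeier showed that a right LCM monoid has at most one generalized scale, and
that its core graph, together with two factorization conditions, decides
whether it has one. We give a short, self-contained proof of this theorem. In
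place of factorizations of single elements, it works with products of finite
orthogonal sets of core equivalence classes. Two such sets that commute are
equal or disjoint, and the scale of an element is the cardinality of the set in
which it lies. The proof also shows that one of the three axioms for a
generalized scale follows from the other two.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Generalized scales were introduced by Afsar, Brownlowe, Larsen and
Stammeier \cite{ABLS} to treat the equilibrium states of many semigroup
$C^*$-algebras by a single method, and they are the only standing assumption
left in the later treatment \cite{BLRS}. They are defined on \emph{right LCM
monoids}: left cancellative monoids $S$ in which every nonempty intersection
$sS\cap tS$ has the form $rS$.

Some notation is needed for the definition. We write $s\Cap t$ if
$sS\cap tS\neq\emptyset$. If not, $s$ and $t$ are \emph{orthogonal}, written
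$s\perp t$. The \emph{core} $S_c$ consists of the elements that are orthogonal
to no element of $S$, and \emph{core equivalence} $s\sim t$ means that
$sS_c\cap tS_c\neq\emptyset$. The multiplicative monoid of positive integers is
denoted by $\N^\times$.

\begin{definition}[{\cite[Definition~1.1]{Sta}}]\label{def:scale}
A nontrivial homomorphism $N\colon S\to\N^\times$, $s\mapsto N_s$, is a
\emph{generalized scale} if the following hold for every $n\in N(S)$:
\begin{enumerate}[(S1)]
\item $N^{-1}(n)/_\sim$ has exactly $n$ elements;
\item any $s,t\in N^{-1}(n)$ satisfy $s\sim t$ or $s\perp t$;
\item for each $s\in S$, some $t\in N^{-1}(n)$ satisfies $s\Cap t$.
\end{enumerate}
\end{definition}

The main theorem of \cite{Sta} gives four conditions on $S$ that together are
equivalent to the existence of a generalized scale, and a formula for the
scale, which is therefore unique; see \cite[Theorems~3.6 and~4.13]{Sta}. The
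proof given there is the only one we know of. Its harder half, the construction
of $N$, rests on an algorithm that computes a right LCM of two products of
irreducible elements by filling in a grid, with five kinds of steps
\cite[Remark~4.11]{Sta}. The algorithm is used to compare two factorizations of
one element \cite[Lemma~4.12]{Sta}, and then again for each of (S1)--(S3). The
other half depends on \cite[Proposition~3.6]{ABLS} and on a separate study of
LCM submonoids of $\N^\times$.

We reprove these results as Theorems~\ref{thm:unique} and~\ref{thm:main},
without quoting any result and without computing right LCMs of products. A
\emph{layer} is a finite nonempty set of mutually orthogonal classes in
$S/_\sim$ that is invariant under the core. Layers can be multiplied, and their
cardinalities multiply. Both halves of the theorem then follow from two facts,
Propositions~\ref{prop:commute} and~\ref{prop:square}:
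\begin{enumerate}[1.]
\item Commuting layers are equal or disjoint.
\item Two disjoint layers of irreducibles commute exactly when they satisfy
the condition called balanced factorization in \cite{Sta}.
\end{enumerate}
The four conditions thus produce a commutative monoid of layers that covers
$S/_\sim$. By the first fact it partitions $S/_\sim$, and $N_s$ is the
cardinality of the part containing the class of $s$. No comparison of
factorizations is required. We also find that (S3) is redundant, see
Corollary~\ref{cor:redundant}.

Several ingredients come from earlier work. Section~\ref{sec:prelim} reproves
elementary facts: Lemma~\ref{lem:core} is essentially
\cite[Lemmas~2.1--2.3]{Sta}, and the order and action in Lemma~\ref{lem:poset}
are those that Neshveyev and Stammeier \cite[Section~2]{NS} use on the quotient
of $S$ by the kernel of a given scale. Layers are close relatives of the
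accurate foundation sets of \cite{BS}, and products of transversals for the
fibres of a given generalized scale occur in the proof of
\cite[Proposition~3.6(iv)]{ABLS}. The count in Proposition~\ref{prop:square}
merges those in \cite[Lemmas~3.4 and~4.12(i)]{Sta}. Deducing the freeness of
$N(S)$ from the primality of its irreducibles is the idea of the referee of
\cite{Sta}, recorded there in Remark~3.2. Finally, the layers of a free monoid
are its finite nonempty prefix codes, and commutation of codes is a classical
subject, see \cite{Rat}. What we add is the use of commuting layers to
construct the scale and to verify its axioms.

\section{Preliminaries}\label{sec:prelim}

Fix a right LCM monoid $S$. By left cancellation, $su\Cap sv$ is equivalent to
$u\Cap v$. For $s\in S$ put $C(s):=\{u\in S\mid u\Cap s\}$.

\begin{lemma}\label{lem:core}
Let $s,t\in S$.
\begin{enumerate}[(i)]
\item $C(st)\subset C(s)$, with equality if and only if $t\in S_c$.
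\item $C(t)\subset C(s)$ if and only if $ta\in sS$ for some $a\in S_c$.
\item $C(s)=C(t)$ if and only if $s\sim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion is clear. Let $t\in S_c$ and $u\in C(s)$, say $sv\in uS$.
Then $st\Cap sv$, so $st\Cap u$. Conversely, equality gives $st\Cap sv$ for all
$v$, so $t\in S_c$.

(ii) If $ta\in sS$ with $a\in S_c$, then $C(t)=C(ta)\subset C(s)$ by (i).
Conversely, $C(t)\subset C(s)$ gives $t\Cap s$, say $sS\cap tS=taS$. For every
$v\in S$ we have $tv\in C(t)\subset C(s)$, so
$t(vS\cap aS)=tvS\cap sS\neq\emptyset$. Hence $a\in S_c$.

(iii) If $s\sim t$, then $C(s)=C(t)$ by (i). If $C(s)=C(t)$, then (ii) gives
$ta=sb$ with $a\in S_c$ and $b\in S$. Now $C(sb)=C(t)=C(s)$, so $b\in S_c$ by
(i).
\end{proof}

Thus $\sim$ is an equivalence relation, and $X:=S/_\sim$ is partially ordered
by
\[
[s]\leq[t]\quad:\Longleftrightarrow\quad ta\in sS\text{ for some }a\in S_c.
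\]
The least element of $X$ is $[1]=S_c$. An \emph{atom} is a minimal element of
$X\setminus\{[1]\}$. As in \cite[Definition~4.2]{Sta}, we call
$s\in S\setminus S_c$ \emph{noncore irreducible} if there is no equation
$sa=tr$ with $a\in S_c$ and $t,r\notin S_c$. These elements form the set
$\CI(S)$.

\begin{lemma}\label{lem:poset}
Let $s,t\in S$.
\begin{enumerate}[(i)]
\item The formula $s[t]:=[st]$ defines an action of $S$ on $X$, and
$x\mapsto sx$ is an order isomorphism of $X$ onto $\{z\in X\mid z\geq[s]\}$. In
particular, $S_c$ acts by order automorphisms.
\item $[s]$ and $[t]$ have a common upper bound if and only if $s\Cap t$. If
$sS\cap tS=rS$, then $[r]$ is their least upper bound $[s]\vee[t]$.
\item $s\in\CI(S)$ if and only if $[s]$ is an atom.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Left cancellation shows that $[st']\leq[st]$ is equivalent to
$[t']\leq[t]$. So the map is well defined and is an order embedding. Clearly
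$[st]\geq[s]$. If $[u]\geq[s]$, then $ua=st$ for some $a\in S_c$ and $t\in S$,
whence $[u]=s[t]$.

(ii) If $sS\cap tS=rS$, then $[r]$ is an upper bound. Let $[u]$ be any upper
bound. Choose $a\in S_c$ with $ua\in sS$ and then, as $[ua]=[u]\geq[t]$, choose
$b\in S_c$ with $uab\in tS$. So $uab\in sS\cap tS$. Hence this intersection has
the form $rS$, and $[u]=[uab]\geq[r]$.

(iii) We may assume $s\notin S_c$. The classes $[t]\leq[s]$ are those arising
from equations $sa=tr$ with $a\in S_c$. For such an equation we have
$[s]=t[r]$, so $[t]=[s]$ if and only if $r\in S_c$, by (i). Also, $[t]=[1]$ if
and only if $t\in S_c$.
\end{proof}

By (ii), the relations $\Cap$ and $\perp$ make sense on $X$, and elements lying
above two orthogonal elements are again orthogonal. The notions in the main
theorem, from \cite[Definitions~4.4 and~4.9]{Sta}, can now be stated as
follows.

\begin{definition}\label{def:graph}
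The \emph{core graph} $\Gamma(S)$ has the set $V=\CI(S)/_\sim$ of atoms as its
vertex set, and distinct vertices $x,y$ are adjacent if $x\Cap y$. Its
\emph{coconnected components} $V_i$, $i\in I$, are the connected components of
the complementary graph, that is, the classes of the equivalence relation on
$V$ generated by $\perp$. A component is \emph{edge-free} if its elements are
mutually orthogonal.
\begin{enumerate}[(i)]
\item $S$ is \emph{noncore factorable} if each $s\notin S_c$ satisfies
$s\sim s_1\cdots s_k$ for some $s_1,\dots,s_k\in\CI(S)$.
\item $S$ has \emph{balanced factorization} if, for all $i\neq j$, the sets
$A=V_i$ and $B=V_j$ have the following property:
\begin{equation}\label{eq:balanced}
\begin{gathered}
\text{whenever $[s]\in A$ and $[t]\in B$, there are $s',t'\in S$ with}\\
[s']\in A,\quad [t']\in B,\quad st'=ts',\quad sS\cap tS=st'S.
\end{gathered}
\end{equation}
\end{enumerate}
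\end{definition}

\section{Commuting layers}\label{sec:layers}

\begin{definition}
A \emph{layer} is a finite nonempty set $A\subset X$ of mutually orthogonal
elements such that $aA=A$ for all $a\in S_c$. The product of two layers is
\[
AB:=\{[st]\mid s,t\in S,\ [s]\in A,\ [t]\in B\}=\bigcup_{[s]\in A}sB.
\]
\end{definition}

Since $A$ is finite and $S$ acts by injections, it is enough to require
$aA\subset A$.

\begin{lemma}\label{lem:layers}
The layers form a monoid with unit $\{[1]\}$. For layers $A$ and $B$ we have
$|AB|=|A||B|$, each element of $AB$ lies above exactly one element of $A$, and
\begin{equation}\label{eq:fibre}
sB=\{z\in AB\mid z\geq[s]\}\qquad\text{whenever }[s]\in A.
\end{equation}
\end{lemma}

\begin{proof}
The set $sB$ depends only on $[s]$, because $sa=s'b$ with $a,b\in S_c$ gives
$sB=saB=s'bB=s'B$. It consists of $|B|$ mutually orthogonal elements above
$[s]$. As the elements of $A$ are mutually orthogonal, no element of $X$ lies
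above two of them, and $AB$ consists of $|A||B|$ mutually orthogonal elements.
This also proves \eqref{eq:fibre}. For $a\in S_c$ and $[s]\in A$ we have
$[as]\in A$, so $asB\subset AB$. Hence $AB$ is a layer. For a third layer $D$,
both $(AB)D$ and $A(BD)$ are the union of the sets $stD$ with $[s]\in A$ and
$[t]\in B$. The claim about the unit is clear.
\end{proof}

By induction, a product $A_1\cdots A_k$ of layers consists of the classes
$[s_1\cdots s_k]$ with $[s_j]\in A_j$ for all $j$.

\begin{proposition}\label{prop:commute}
Let $A$ and $B$ be layers with $AB=BA$.
\begin{enumerate}[(i)]
\item If $A\cap B\neq\emptyset$, then $A=B$.
\item For each $x\in A$ there is $y\in B$ with $x\Cap y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $[s]\in A\cap B$. Applying \eqref{eq:fibre} to $AB$ and to $BA$ gives
\[
sB=\{z\in AB\mid z\geq[s]\}=\{z\in BA\mid z\geq[s]\}=sA.
\]
Since $s$ acts injectively, $B=A$.

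(ii) Some element of $AB$ lies above $x$. It belongs to $BA$, so it also lies
above some $y\in B$.
\end{proof}

\begin{proposition}\label{prop:square}
Let $A$ and $B$ be disjoint layers consisting of atoms. Then $AB=BA$ if and
only if \eqref{eq:balanced} holds.
\end{proposition}

\begin{proof}
Each $z\in AB\cap BA$ lies above a unique $x\in A$ and a unique $y\in B$. Put
$\pi(z):=(x,y)$. If $x=[s]$, then $z\in sB$ by \eqref{eq:fibre}. As $B$
consists of atoms, Lemma~\ref{lem:poset}(i) shows that nothing lies strictly
between $x$ and $z$. Distinct atoms are incomparable, so $x<x\vee y\leq z$.
Hence $z=x\vee y$, and
\[
\pi\colon AB\cap BA\to A\times B
\]
is injective. Since $|AB|=|BA|=|A\times B|$, we have $AB=BA$ if and only if
$\pi$ is surjective.

If \eqref{eq:balanced} holds, then $\pi([st'])=([s],[t])$, so $\pi$ is
surjective. Conversely, let $\pi(z)=([s],[t])$. Then $s\Cap t$, say
$sS\cap tS=st'S$ with $st'=ts'$. Now
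$s[t']=t[s']=[s]\vee[t]=z\in sB\cap tA$, so $[t']\in B$ and $[s']\in A$.
\end{proof}

\section{The fibres of a generalized scale and uniqueness}\label{sec:unique}

In this section $N\colon S\to\N^\times$ is a nontrivial homomorphism satisfying
(S1) and (S2). Let $M:=N(S)$, and let $P$ be the set of those elements of
$M\setminus\{1\}$ that are not products of two elements of $M\setminus\{1\}$.
For $n\in M$ put $L_n:=\{[s]\mid N_s=n\}$.

\begin{lemma}\label{lem:fibres}
The sets $L_n$ are layers that partition $X$, with $L_1=\{[1]\}$. For
$m,n\in M$ we have:
\begin{enumerate}[(i)]
\item $L_mL_n=L_{mn}$.
\item An element $z\in L_n$ lies above an element of $L_m$ if and only if
$n\in mM$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1) and (S2), $L_n$ consists of $n$ mutually orthogonal elements. If
$a\in S_c$, then $[a]=[1]$ is orthogonal to nothing, so $L_{N_a}=\{[1]\}$ and
$N_a=1$. Hence $N$ is constant on core equivalence classes and
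$aL_n\subset L_n$. This proves the first sentence. For (i), note that
$L_mL_n\subset L_{mn}$ and that both sets have $mn$ elements. For (ii), if
$z\geq[s]\in L_m$, then $z=[st]$ for some $t$, so $n=mN_t$. Conversely, $n=mk$
with $k\in M$ gives $z\in L_mL_k$ by (i).
\end{proof}

\begin{proposition}\label{prop:necessary}
The coconnected components of $\Gamma(S)$ are the sets $L_p$ with $p\in P$, and
they are edge-free. The monoid $S$ is noncore factorable and has balanced
factorization, and $M$ is the free abelian monoid on $P\neq\emptyset$.
\end{proposition}

\begin{proof}
Comparable elements of one layer are equal. So by Lemma~\ref{lem:fibres}(ii),
there is an element strictly between $[1]$ and $z\in L_n$ if and only if
$n\in mM$ for some $m\in M\setminus\{1,n\}$. Thus $V=\bigsqcup_{p\in P}L_p$.
For $p\neq q$ in $P$, the layers $L_p$ and $L_q$ commute, so they satisfy
\eqref{eq:balanced} by Proposition~\ref{prop:square}. In particular,
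\begin{equation}\label{eq:join}
x\Cap y\quad\text{and}\quad x\vee y\in L_{pq}\qquad
\text{for all }x\in L_p,\ y\in L_q.
\end{equation}
Hence two distinct atoms are orthogonal exactly when they lie in the same
$L_p$. So the $L_p$ are the coconnected components, they are edge-free, and $S$
has balanced factorization.

By induction on its size, each $n\in M\setminus\{1\}$ is a product
$p_1\cdots p_k$ of elements of $P$. Therefore $P\neq\emptyset$, and
$L_n=L_{p_1}\cdots L_{p_k}$ shows that $S$ is noncore factorable.

It remains to prove that this factorization of $n$ is unique up to order. Let
$p\neq q$ in $P$ and $m\in M$ satisfy $qm\in pM$. By
Lemma~\ref{lem:fibres}(ii), an element of $L_{qm}$ lies above some $x\in L_p$
and some $y\in L_q$, hence above $x\vee y\in L_{pq}$. The same lemma gives
$qm\in pqM$, that is, $m\in pM$. By induction, a product of elements of $P$ can
lie in $pM$ only if $p$ is one of its factors. Cancelling one factor at a time
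now gives uniqueness.
\end{proof}

\begin{thm}\label{thm:unique}
Any two generalized scales on a right LCM monoid are equal.
\end{thm}

\begin{proof}
Let $N$ be a generalized scale. If $[s]\in V_i$, then $V_i=L_{N_s}$ by
Proposition~\ref{prop:necessary}, so $N_s=|V_i|$. This determines $N$, because
$N$ is constant on core equivalence classes, $N=1$ on $S_c$, and $S$ is noncore
factorable.
\end{proof}

\begin{corollary}\label{cor:redundant}
In Definition~\ref{def:scale}, \textup{(S3)} follows from \textup{(S1)} and
\textup{(S2)}.
\end{corollary}

\begin{proof}
The layers $L_{N_s}$ and $L_n$ commute by Lemma~\ref{lem:fibres}(i). Apply
Proposition~\ref{prop:commute}(ii).
\end{proof}

\section{Existence and construction}\label{sec:exist}

The following is \cite[Theorem~4.13]{Sta}. Spelled out, its first condition
says that $I\neq\emptyset$, that every $V_i$ is finite, and that a finitely
supported family $(k_i)_{i\in I}$ of nonnegative integers is determined by the
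number $\prod_i|V_i|^{k_i}$.

\begin{thm}\label{thm:main}
Let $S$ be a right LCM monoid, and let $(V_i)_{i\in I}$ be the coconnected
components of its core graph. Then $S$ has a generalized scale if and only if
\begin{enumerate}[(i)]
\item the cardinalities $|V_i|$, $i\in I$, are free generators of a nontrivial
submonoid of $\N^\times$;
\item every $V_i$ is edge-free;
\item $S$ is noncore factorable; and
\item $S$ has balanced factorization.
\end{enumerate}
In that case the generalized scale is determined by $N_s=|V_i|$ for
$[s]\in V_i$.
\end{thm}

\begin{proof}
Since $|L_p|=p$, the necessity of (i)--(iv) is
Proposition~\ref{prop:necessary}. The last assertion was shown in the proof of
Theorem~\ref{thm:unique}.

Now assume (i)--(iv). The core acts on $X$ by order automorphisms. These
preserve atoms and orthogonality, so they permute the sets $V_i$. By (i), the
$V_i$ are finite and have distinct cardinalities, so each $V_i$ is invariant.
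With (ii), this makes each $V_i$ a layer. These layers commute by (iv) and
Proposition~\ref{prop:square}, so they generate a commutative monoid $\CL$ of
layers.

The members of $\CL$ cover $X$ by (iii), and they are mutually disjoint by
Proposition~\ref{prop:commute}(i). We may therefore define
\[
N_s:=|A|,\qquad\text{where $A$ is the member of $\CL$ containing $[s]$.}
\]
If $[s]\in A$ and $[t]\in B$, then $[st]\in AB$ and $|AB|=|A||B|$. So $N$ is a
homomorphism, and it is nontrivial by (i). Again by (i), a member
$\prod_iV_i^{k_i}$ of $\CL$ is determined by its cardinality
$\prod_i|V_i|^{k_i}$. Hence $N^{-1}(|A|)/_\sim=A$ for every $A\in\CL$, which
gives (S1) and (S2). Finally, (S3) holds by Corollary~\ref{cor:redundant}.
\end{proof}

\begin{remark}
The construction of the homomorphism $N$ used (i) only to see that the $V_i$
are finite and invariant under the core. Whenever these two properties and
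(ii)--(iv) hold, there is thus a homomorphism $N\colon S\to\N^\times$ with
$N_s=|V_i|$ for $[s]\in V_i$, and each of its fibres in $X$ is a union of
members of $\CL$. For the monoid attached to Ledrappier's shift, which has two
components of size two, this is the homomorphism proposed in
\cite[Example~5.3]{Sta} as a replacement for the missing generalized scale.
\end{remark}

\end{document}
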